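# Rational curves of higher degree on moduli spaces of stable bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mok and Sun determined the lines on the moduli space $M$ of stable bundles of rank $r$ and fixed determinant of degree $d$ on a curve of genus $g$. We determine all irreducible components of the space of rational curves of degree $k$ on $M$, with their dimensions and multiplicities, in every rank when $k\le r(g-1)/\gcd(r,d)$, and in every degree when $r\le3$. For $g\ge6$ and any rank, the number of components grows like $k^{2r-3}$, and almost all of them are generically non-reduced.

## 1. Introduction

Let $C$ be any smooth complex projective curve of genus $g\ge2$, and $L$ a line bundle of degree $d$ on $C$. Let $M$ be the moduli space of stable bundles of rank $r\ge2$ and determinant $L$. We exclude the case $g=r=2$ with $d$ even, where $M$ is affine. Put $h=\gcd(r,d)$. Then $\operatorname{Pic}M=\mathbb Z\Theta$ and $-K_M=2h\Theta$. For $k\ge1$ let
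$$\mathcal H_k=\operatorname{Hom}_k(\mathbb P^1,M)$$
be the scheme of morphisms of $\Theta$-degree $k$.

### Previous results

- Mok and Sun [MS] determined $\mathcal H_1$ for all $r,d$ and showed that it is smooth. They used a degree formula of Sun [S]. Liu [L] studied curves with $hk<r$, in particular in rank three.
- Castravet [C] found all components of every $\mathcal H_k$ for $r=2$ and $d$ odd. Earlier, Walter [W2] had found the components, and their generic embedding codimensions, of the stack of rank two torsion-free sheaves on a class of ruled surfaces that includes $C\times\mathbb P^1$.
- In arbitrary rank, Mustopa and Teixidor i Bigas [MT] constructed $h$ unobstructed components of each $\mathcal H_k$ and some further components. They also gave a list of the components of expected dimension, and raised the question of how the number of components grows. They did not classify all components.

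### Types

Put $X=C\times\mathbb P^1$ and $C_t=C\times\{t\}$. We suppress pullbacks from $C$, and write $F(a)$ for the twist of $F$ by $\mathcal O_{\mathbb P^1}(a)$. A morphism $\phi:\mathbb P^1\to M$ is given by a vector bundle $E$ on $X$, unique up to such a twist [S, Lemma 2.1].

A torsion-free sheaf $E$ on $X$ restricts on a general fibre $\{x\}\times\mathbb P^1$ to $\bigoplus_{i=1}^n\mathcal O(\alpha_i)^{r_i}$, with *splitting numbers* $\alpha_1>\dots>\alpha_n$. It has a canonical (relative Harder–Narasimhan) filtration
$$0=E_0\subset E_1\subset\dots\subset E_n=E,$$
where $F_i=E_i/E_{i-1}$ is torsion-free and restricts to $\mathcal O(\alpha_i)^{r_i}$. Put $d_i=\deg F_i|_{C_t}$ and $\ell_i=c_2(F_i(-\alpha_i))\ge0$. The *type* of $E$, or of $\phi$, is
$$\tau=(r_i,d_i,\ell_i,\alpha_i)_{i=1}^n,\qquad \sum r_i=r,\quad\sum d_i=d,$$
with the $\alpha_i$ taken up to a common shift. Define
$$a_i=\alpha_i-\alpha_{i+1},\qquad s_i=d(r_1+\dots+r_i)-r(d_1+\dots+d_i),$$
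so that $s_0=s_n=0$. Sun's formula [S, (2.2)] for the degree $k$ is
$$hk=r\sum_{i}\ell_i+\sum_{i<n}a_is_i.\tag{1}$$
For $i<j$ put
$$m_{ij}=\alpha_i-\alpha_j-1,\qquad w_{ij}=r_ir_j(g-1)-r_id_j+r_jd_i,$$
and let
$$e(\tau)=\sum_{i<j}\big(m_{ij}w_{ij}-r_j\ell_i-r_i\ell_j\big).$$
Put $\gamma_i=\ell_i$ if $r_i=1$, and $\gamma_i=0$ if $r_i\ge2$ or $i>n$. Let $\gamma=\sum\gamma_i$.

Call $\tau$ **admissible** if $s_i>0$ for $0<i<n$, and $s_{i-1}>r$ whenever $\gamma_i>0$. This forces $\gamma_1=0$. By (1), each degree has finitely many admissible types. Let $\mathcal H_\tau\subset\mathcal H_k$ be the constructible set of morphisms of type $\tau$.

### Results

**Theorem A.** *In every rank and degree, $\mathcal H_\tau$ is nonempty if and only if $\tau$ is admissible. It is then irreducible of dimension $2hk+\dim M+e(\tau)$.*

So every component of $\mathcal H_k$ is the closure of exactly one $\mathcal H_\tau$. The main theorem says which types occur.

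**Theorem B.** *Suppose that $hk\le r(g-1)$, or that $r\le3$. The irreducible components of $\mathcal H_k$ are exactly the closures $\overline{\mathcal H_\tau}$, where $\tau$ is admissible of degree $k$ and satisfies:*

- **(C1)** *if $\gamma_i>0$, then $r_{i-1}=1$;*
- **(C2)** *$r_{i+1}\ell_i+r_i(\ell_{i+1}+\gamma_{i+2})\le m_{i,i+1}w_{i,i+1}$ for all $i<n$;*
- **(C3)** *$e(\tau)\ge0$.*

*The scheme $\mathcal H_k$ has multiplicity exactly $2^\gamma$ along $\overline{\mathcal H_\tau}$.*

*When $hk\le r(g-1)$, conditions (C2) and (C3) can be replaced by a condition that does not involve $g$:*

- **(C2′)** *if $a_i=1$, then $\ell_i=\ell_{i+1}=\gamma_{i+2}=0$.*

The degree $k=1$ always lies in this range. In that case (1) leaves two possibilities: $n=2$ with $a_1=1$, $s_1=h$, $\ell_1=\ell_2=0$; or $n=1$ with $\ell_1=1$, $h=r$. These are the two constructions of Mok and Sun. For $r=2$ and $d$ odd we recover Castravet's list.

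**Theorem C.** *Fix $C,r,d$, and let $N(k)$ be the number of irreducible components of $\mathcal H_k$. Then $N(k)=O(k^{2r-3})$, and the number of generically reduced components is $O(k^{2r-4+\varepsilon})$ for every $\varepsilon>0$. If $g\ge6$, there is $c>0$ such that $N(k)\ge ck^{2r-3}$ for all large $k$.*

For $r\ge4$ and $hk>r(g-1)$ we prove necessary conditions (Proposition 4.1) and sufficient conditions (Propositions 5.2 and 6.1) for a type to give a component. We do not obtain a full classification there.

**Example.** Take $r=3$, $d=1$ and $\tau=\big((1,0,0,2),(2,1,2g-3,0)\big)$. Theorem B gives a generically smooth component of expected dimension, with splitting $(2,0,0)$, in the odd degree $k=6g-7$. In rank three, the list in the arXiv version of [MT] contains unbalanced components of expected dimension only when $2(g-1)$ divides $k$. That list is therefore incomplete.

Besides Sun's results above and standard deformation theory, we use two theorems.

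- **Walter** [W1, Proposition 2]. On a ruled surface, consider torsion-free sheaves $F$ with fixed rank $\ge2$ and fixed numerical Chern classes, such that $\operatorname{Ext}^2(F,F(-f))=0$ for every fibre $f$. Their stack is smooth and irreducible.
- **Hirschowitz** (see [RT, Theorem 1.2]). If $V,W$ are general vector bundles on $C$ and $\chi(V\otimes W)\ge0$, then $H^1(V\otimes W)=0$.

## 2. The strata

We have $K_X=K_C(-2)$. For torsion-free $F,G$, Serre duality and restriction to a general fibre give
$$\operatorname{Ext}^2(F,G)=0\quad\text{if }\ \alpha_{\min}(G)\ge\alpha_{\max}(F)-1.\tag{2}$$

We often use the standard *extension principle*. If $\operatorname{Ext}^2(F'',F')=0$ throughout a family of pairs, then the stack of extensions of $F''$ by $F'$ is smooth over the family. Its fibres $[\operatorname{Ext}^1/\operatorname{Hom}]$ are irreducible of dimension $-\chi(F'',F')$.

Let $\mathcal T(r_i,d_i,\ell_i)$ be the stack of torsion-free sheaves that are trivial on the general fibre and have rank $r_i$, degree $d_i$ on $C_t$, and $c_2=\ell_i$. It is smooth and irreducible. For $r_i=1$ its members are ideals of colength $\ell_i$ tensored with line bundles from $C$. For $r_i\ge2$ apply (2) and Walter's theorem. In the latter case the general member is locally free: an example is the kernel of a surjection from a bundle on $C$ onto the sum of the sheaves $\mathcal O(1)$ on $\ell_i$ distinct fibres.

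Let $\mathcal S_\tau$ be the stack of filtered sheaves with $F_i(-\alpha_i)\in\mathcal T(r_i,d_i,\ell_i)$. By (2) and the extension principle, $\mathcal S_\tau$ is smooth and irreducible, and it maps smoothly onto $\prod\mathcal T(r_i,d_i,\ell_i)$.

Numerically, $F_i(-\alpha_i)$ is a bundle from $C$ minus $\ell_i$ points. Riemann–Roch gives
$$\chi(F_i,F_j)=m_{ij}w_{ij}-r_j\ell_i-r_i\ell_j\quad(i<j),\qquad-\chi(E,E)=2hk+r^2(g-1).$$
Hence
$$\dim\mathcal S_\tau=-\sum_{i\le j}\chi(F_j,F_i)=-\chi(E,E)+e(\tau).\tag{3}$$

Twisting by $\operatorname{Pic}^0C$ shows that $\det:\mathcal S_\tau\to\operatorname{Pic}^dC$ is an étale locally trivial fibration with smooth fibres. It has a section, obtained from a direct sum of rank one sheaves by varying one summand. Since the total space is connected, the fibres are connected, and so irreducible.

Now $\mathcal H_\tau$ is the image of the open part of $\det^{-1}(L)$ where every $E|_{C_t}$ is a stable bundle. The map is injective on points, and these sheaves have only scalar automorphisms. So if $\mathcal H_\tau$ is nonempty, it is irreducible of dimension
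$$\dim\mathcal S_\tau-g+1=2hk+\dim M+e(\tau).$$
Any dense open subset of $\mathcal S_\tau$ invariant under $\operatorname{Pic}^0C$ contains the general member of $\mathcal H_\tau$.

The stack of stable bundles is a $\mathbb G_m$-gerbe over its moduli space, and $\mathcal O_{\mathbb P^1}$ has no higher cohomology. Thus deformations of $\phi$ are the same as deformations of $E$ with fixed determinant. Every small deformation of $E$ has fixed determinant after a twist by $\operatorname{Pic}^0C$. Therefore, if $\overline{\mathcal H_\tau}$ is a component, all small deformations of its general member have type $\tau$.

## 3. Stability and the proof of Theorem A

Let $\mathcal F$ be the stack of filtered coherent sheaves $0=V_0\subset\dots\subset V_n=V$ on $C$ such that $G_i=V_i/V_{i-1}$ has rank $r_i$ and degree $d_i$. It is smooth and irreducible of dimension $-\sum_{i\le j}\chi(G_j,G_i)$. Let $\mathcal F^0$ be the open part where all $G_i$ are locally free.

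Stable extensions were constructed in [RT] for $n=2$, and stable successive extensions in [T] on a general curve. We need a codimension estimate on every curve.

**Lemma 3.1.** *If $s_i>0$ for $0<i<n$, the locus in $\mathcal F^0$ where $V$ is not stable has codimension at least two.*

*Proof.* Put $\delta(W)=\deg W-\frac dr\operatorname{rk}W$. Then $\delta(V_i)=-s_i/r<0$ for $0<i<n$.

If $V$ is not stable, choose $0\ne W\subsetneq V$ maximizing $\delta$ among all subsheaves. Then $\delta(W)\ge0$ and $Q=V/W$ is locally free. Every quotient of $W$ has $\delta\ge0$, and every subsheaf of $Q$ has $\delta\le0$.

Put $W_i=W\cap V_i$ and $Q_i=V_i/W_i\subset Q$. Let $A_i$ and $B_i$ be the graded pieces of $W_\bullet$ and $Q_\bullet$, of ranks $x_i$ and $y_i$. Fix their ranks and degrees; there are countably many choices. A pair $(V_\bullet,W)$ is an extension of the filtered sheaf $Q_\bullet$ by $W_\bullet$. The complex governing such extensions is filtered with pieces $R\operatorname{Hom}(B_j,A_i)$, $i\le j$, so it has cohomology only in degrees $0$ and $1$. The stack of pairs therefore has dimension
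$$-\sum_{i\le j}\big(\chi(A_j,A_i)+\chi(B_j,B_i)+\chi(B_j,A_i)\big).$$
Its image in $\mathcal F^0$ has codimension at least the integer
$$-\sum_{i\le j}\chi(A_j,B_i)=(g-1)\sum_{i\le j}x_jy_i-\sum_jx_j\,\delta(Q_j)+\sum_iy_i\,\delta(W/W_{i-1}).\tag{4}$$
Every contribution on the right is nonnegative.

Let $q$ be the last index with $x_q>0$, and $p$ the first with $y_p>0$. Then $V_{p-1}\subset W\subset V_q$. If $q<p$, then $W=V_q$, contradicting $\delta(W)\ge0$. So $p\le q$, and (4) is at least $g-1$.

Suppose (4) equals $1$. Then $g=2$, $\sum_{i\le j}x_jy_i=1$, and $\delta(Q_q)=\delta(W/W_{p-1})=0$. Hence
$$\delta(V_q)=\delta(W)=\delta(V_{p-1}).$$
This forces $q=n$, $p=1$ and $\delta(W)=0$. Now $\sum_{i\le j}x_jy_i=1$ gives $\operatorname{rk}W=\operatorname{rk}Q=1$. Thus $g=r=2$ and $d$ is even, which is the excluded case. ∎

*Proof of Theorem A.* Only nonemptiness remains. The argument extends Castravet's in rank two.

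Suppose $E\in\mathcal H_\tau$. Stability of $E|_{C_t}$ gives $s_i>0$ for $0<i<n$. If $\gamma_j>0$, choose $C_t$ through a singular point of $F_j$. Then $F_j|_{C_t}$ has torsion, so $E_{j-1}|_{C_t}$ is not saturated in $E|_{C_t}$. Hence $j\ge2$, and stability applied to the saturation gives $s_{j-1}>r$.

Conversely, let $\tau$ be admissible. Restriction to $C_t$ is exact on torsion-free sheaves, so it defines $\rho_t:\mathcal S_\tau\to\mathcal F$. In terms of the filtered Ext groups of [DL], the cokernel of $d\rho_t$ embeds in $\operatorname{Ext}^2_-(E,E(-1))$. This group is built from the groups $\operatorname{Ext}^2(F_j,F_i(-1))$ with $i\le j$, which vanish by (2). So $\rho_t$ is smooth.

Let $\mathcal B\subset\mathcal F$ be the closed locus where $V$ is not a stable bundle. The locus where $G_j$ has torsion of length $q$ has codimension $qr_j$. By Lemma 3.1, the only possible divisors in $\mathcal B$ are therefore the irreducible divisors $\mathcal D_j$, for $r_j=1$, at whose general point $G_j$ has torsion of length one.

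If $\gamma_j=0$, then $F_j$ is a line bundle and $\rho_t$ misses $\mathcal D_j$.

If $\gamma_j>0$, then $s_{j-1}>r$. Lemma 3.1 gives a stable bundle with a flag in which the degrees $(d_{j-1},d_j)$ are replaced by $(d_{j-1}+1,d_j-1)$. Replace its $V_{j-1}$ by a subsheaf of colength one containing $V_{j-2}$. This gives a point of $\mathcal D_j\setminus\mathcal B$.

So $\rho_t^{-1}(\mathcal B)$ has codimension at least two for every $t$. Since $t$ moves in a curve, a general $E\in\mathcal S_\tau$ restricts to a stable bundle on every $C_t$. Such an $E$ is locally free, and a twist of it lies in $\mathcal H_\tau$. ∎

## 4. Necessary conditions

Let $\tau$ be admissible, and put $\bar F_i=F_i^{\vee\vee}$. Call $E\in\mathcal S_\tau$ **standard** if:

- $F_i=\bar F_i\otimes I_{Z_i}$, where the $Z_i$ are disjoint reduced sets of $\gamma_i$ points;
- $E_j/E_{j-2}$ is locally free at the points of $Z_j$.

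These are open conditions, and the first holds generically by §2. For the second, the map
$$\operatorname{Ext}^1(F_j,F_{j-1})\to H^0(\mathcal Ext^1(F_j,F_{j-1}))$$
is onto, since $H^2(\mathcal Hom(F_j,F_{j-1}))=0$ by (2). An extension whose local class at $z\in Z_j$ is nonzero is locally free at $z$, by the Koszul resolution of $I_z$. So a general $E$ is standard.

**Proposition 4.1.** *If $\overline{\mathcal H_\tau}$ is a component, then (C1) and (C3) hold, and for $j=i+1$ we have*
$$r_j\ell_i+r_i\ell_j\le m_{ij}w_{ij},\qquad r_j(\ell_i-\gamma_i)+r_i(\ell_j+\gamma_{j+1})\le m_{ij}w_{ij}.\tag{5}$$
*In particular (C2′) holds, and (C2) holds if $r\le3$.*

*Proof.* Let $E\in\mathcal H_\tau$ be general. The stack of sheaves on $X$ has dimension at least $-\chi(G,G)$ at any sheaf $G$. Taking $G=E$ and using (3) gives (C3).

The first inequality in (5) is an instance of an argument of Walter [W2]. Take $G=E_{i+1}/E_{i-1}$. By (2) and the extension principle, any small deformation $G'$ of $G$ lifts to a deformation $E'$ of $E$ that carries the filtration with $E_i$ omitted. The splitting numbers of $G'$ lie in $[\alpha_{i+1},\alpha_i]$, so the canonical filtration of $E'$ refines this filtration. Since $E'$ has type $\tau$, the sheaf $G'$ has the same type as $G$. Applying (3) to $G$ gives $\chi(F_i,F_{i+1})\ge0$, as required.

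Next consider $E^\vee$. Its canonical filtration consists of the sheaves $(E/E_i)^\vee$. Since $E$ is standard, $E/E_i$ is locally free away from $Z_{i+1}$, and $\mathcal Ext^1(E/E_i,\mathcal O)\cong\mathcal O_{Z_{i+1}}$. Dualizing $0\to F_i\to E/E_{i-1}\to E/E_i\to0$ shows that the graded pieces of $E^\vee$ are
$$F_i^*=\ker\big(F_i^\vee\twoheadrightarrow\mathcal O_{Z_{i+1}}\big),\qquad\text{with }\ \ell_i^*=\ell_i-\gamma_i+\gamma_{i+1}.$$

Duality identifies $M$ with the moduli space for $L^{-1}$. So $E^\vee$ is general in a component, and hence is standard. Thus $F_i^*$ is locally free when $r_i\ge2$, which is (C1). The first inequality in (5), applied to $E^\vee$, now gives the second, because $r_i\gamma_j=r_j\gamma_j$ by (C1).

If $a_i=1$, then $m_{i,i+1}=0$ and (5) gives (C2′). If $r\le3$, then for each $i$ either $\gamma_i=0$ or $\gamma_{i+2}=0$, so (5) gives (C2). ∎

## 5. The local structure

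Let $\tau$ be admissible and satisfy (C1), and let $E$ be standard. Put $Z=\bigcup Z_i$ and $\mathfrak g=\mathcal End\,E$. Let $\mathfrak p\subset\mathfrak g$ consist of the endomorphisms preserving the filtration, and $\mathfrak n$ of those sending each $E_i$ into $E_{i-1}$. Both subsheaves are saturated, hence locally free. The trace pairing gives an exact sequence
$$0\to\mathfrak p\to\mathfrak g\to\mathfrak n^\vee,$$
whose last map is onto away from $Z$.

Near $z\in Z_j$, all $E_i$ with $i\ne j-1$ are subbundles. Split $E$ locally into the corresponding blocks. By (C1), the block $E_j/E_{j-2}$ is $\mathcal O^2$. In it, $F_{j-1}$ is generated by $(u,v)^T$, where $u,v$ are local coordinates at $z$. Therefore
$$\mathfrak n=\mathfrak n_1\oplus\mathcal O\nu,\qquad\nu=\begin{pmatrix}u\\v\end{pmatrix}\begin{pmatrix}-v&u\end{pmatrix}.\tag{6}$$
Here $\mathfrak n_1$ consists of the strictly upper triangular block matrices, and $\nu$ lies in the diagonal block $\mathcal O^2$.

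For a local section $\theta$ of $\mathfrak n$, write $\theta_z$ for its coefficient of $\nu$. Let $\mathfrak n'\subset\mathfrak n$ be the subsheaf of colength $\gamma$ defined by $\theta_z(z)=0$ for all $z\in Z$. The description (6) holds in families, so $\mathfrak n'$ varies flatly with $E$.

For $i<j$ define
$$Z_{ij}=\begin{cases}Z_i\cup Z_j\cup Z_{j+1}&j=i+1,\\ Z_i\cup Z_{j+1}&j>i+1,\end{cases}\qquad b_{ij}=\begin{cases}\ell_j+\gamma_{j+1}&j=i+1,\\ \ell_j-\gamma_j+\gamma_{j+1}&j>i+1.\end{cases}$$

**Lemma 5.1.** *The sheaf $\mathfrak n'$ has a filtration with quotients $N_{ij}=\bar F_i\otimes F_j^\vee\otimes I_{Z_{ij}}$, $i<j$. Moreover,*
$$\dim H^2(\mathfrak g)=e(\tau)+\gamma+\dim H^1(\mathfrak n\otimes K_X).\tag{7}$$

*Proof.* Filter $\mathfrak n$ by the number of steps by which an endomorphism lowers $E_\bullet$. Away from $Z$, the graded pieces are sums of the sheaves $\mathcal Hom(F_j,F_i)$. At $z\in Z_j$, use (6) and the self-dual sequence $0\to\mathcal O\to\mathcal O^2\to I_z\to0$:

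- The block $\mathcal Hom(F_q,\mathcal O^2)$, $q>j$, contributes a factor $I_z$ in position $(j,q)$ only.
- The block $\mathcal Hom(\mathcal O^2,F_q)$, $q<j-1$, contributes a factor $I_z$ in position $(q,j-1)$ only.
- The element $\nu$ generates $F_{j-1}\otimes F_j^\vee$. Passing to $\mathfrak n'$ contributes a factor $I_z$ in position $(j-1,j)$.

This proves the first claim.

Riemann–Roch gives $\chi(N_{ij}\otimes K_X)=m_{ij}w_{ij}-r_j\ell_i-r_ib_{ij}$. In $\sum_{i<j}r_i(b_{ij}-\ell_j)$, each $\gamma_q$ appears with the two coefficients $\pm(r_1+\dots+r_{q-2})$, which cancel. So $\chi(\mathfrak n'\otimes K_X)=e(\tau)$ and $\chi(\mathfrak n\otimes K_X)=e(\tau)+\gamma$.

Restriction to a general fibre shows that $H^0(\mathfrak g\otimes K_X)=H^0(\mathfrak n\otimes K_X)$ and $H^0(\mathfrak n^\vee)=0$. Serre duality now gives (7). ∎

For standard $E\in\mathcal H_\tau$, the tangent space to $\mathcal H_k$ is $T=H^1(\operatorname{ad}E)$. Since $H^2(\mathcal O_X)=0$, it has dimension $2hk+\dim M+\dim H^2(\mathfrak g)$. Hence
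$$\dim T=\dim\mathcal H_\tau+\gamma+\dim H^1(\mathfrak n\otimes K_X).\tag{8}$$
In particular, *every component with $\gamma>0$ is generically non-reduced.*

**Proposition 5.2.** *If $H^1(\mathfrak n'\otimes K_X)=0$ for general $E\in\mathcal H_\tau$, then $\overline{\mathcal H_\tau}$ is a component of multiplicity $2^\gamma$.*

*Proof.* Trivialize $K_X$ near each $z\in Z$ by $du\wedge dv$. The hypothesis implies that $H^1(\mathfrak n\otimes K_X)=0$ and that
$$H^0(\mathfrak n\otimes K_X)\to\mathbb C^Z,\qquad\theta\mapsto(\theta_z(z))_z,\tag{9}$$
is onto. So $H^0(\mathfrak n^\vee)=H^1(\mathfrak n^\vee)=0$, and $\dim T=D+\gamma$, where $D=\dim\mathcal H_\tau$. Write the complete local ring of $\mathcal H_k$ at $E$ as $R=\widehat{\operatorname{Sym}}(T^*)/I$.

*Step 1: linear forms on $T$.* Represent a class in $H^1(\mathfrak g)$ by a Dolbeault form $\xi$ vanishing near $Z$. Its image in $\mathfrak n^\vee$ is $\bar\partial\sigma$ for a unique smooth section $\sigma$, which is holomorphic near $Z$. Near $z$ put $f_z=\langle\sigma,\nu\rangle$, and define
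$$t_z(\xi)=f_z(z).$$
A different representative changes $\sigma$ near $z$ by the image of a holomorphic section of $\mathfrak g$. Since the matrix $\nu$ vanishes at $z$, the linear form $t_z$ is well defined.

*Step 2: the quadratic obstruction.* We claim that for $\theta\in H^0(\mathfrak n\otimes K_X)$,
$$\int_X\operatorname{tr}(\theta\,\xi\wedge\xi)=c\sum_{z\in Z}\theta_z(z)\,t_z(\xi)^2,\tag{10}$$
where $c$ is a nonzero constant.

The strictly lower triangular block matrices are dual to $\mathfrak n_1$. So, after changing the representative, we may assume that $\sigma$ annihilates $\mathfrak n_1$ near each $z$. Put $\rho^2=|u|^2+|v|^2$ and $\lambda=\bar\nu^T/\rho^4$. Direct multiplication gives
$$\operatorname{tr}(\nu\lambda)=1,\qquad\operatorname{tr}(\nu\lambda\,\bar\partial\lambda)=\frac{\bar v\,d\bar u-\bar u\,d\bar v}{\rho^4}.$$

Lift $\sigma$ over $X\setminus Z$ to a smooth section $\eta$ of $\mathfrak g$ that equals $f_z\lambda$ near each $z$. Then $\xi-\bar\partial\eta$ takes values in $\mathfrak p$, so its square has zero trace against $\theta$. Expanding, we get on $X\setminus Z$
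$$\operatorname{tr}(\theta\,\xi\wedge\xi)=d\operatorname{tr}\big(\theta(\eta\xi-\xi\eta-\eta\bar\partial\eta)\big).$$
Apply Stokes' theorem outside small balls $B_z$. The $\mathfrak n_1$-part of $\theta$ has zero trace against block diagonal matrices. Up to sign, the integral is therefore
$$\sum_z\int_{\partial B_z}\theta_zf_z^2\ \frac{\bar v\,d\bar u-\bar u\,d\bar v}{\rho^4}\wedge du\wedge dv.$$
The Bochner–Martinelli formula gives (10).

The quadratic term of the Kuranishi map is $\xi\mapsto\xi\wedge\xi$. By (9) and (10), for each $z$ the ideal $I$ contains an element with initial form $t_z^2$.

*Step 3: a transverse deformation.* Let $\Lambda=\mathbb C[\epsilon_z:z\in Z]/(\epsilon_z^2:z\in Z)$. Cover $X$ by Stein open sets so that each $z\in Z$ lies in only one of them, a small ball $U_z$.

On each open set take the bundle $E\otimes\Lambda$, with a flag of subbundles away from $Z$. Use the constant flag, except that on $U_z\setminus\{z\}$ the line spanned by $(u,v)$ is replaced by the line spanned by
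$$(u,\ v+\epsilon_z/u)\ \text{ where }u\ne0,\qquad(u-\epsilon_z/v,\ v)\ \text{ where }v\ne0.$$
These two lines agree because $\epsilon_z^2=0$. The first-order displacement of the flag is a section of $\mathfrak n^\vee$ on $U_z$ that takes the value $1$ on $\nu$.

The overlaps are Stein and avoid $Z$. So the identity gluing maps lift, order by order in the maximal ideal of $\Lambda$, to flag-preserving isomorphisms. At each order, the obstruction to choosing lifts that satisfy the cocycle condition lies in a sum of copies of $H^2(\mathfrak p)$. This vanishes by (2).

We obtain a deformation of $E$ over $\Lambda$. After twisting by an infinitesimal line bundle, it has fixed determinant. In $\mathfrak n^\vee$, its Kodaira–Spencer cocycle $\xi_z$ in the direction $\epsilon_z$ is the coboundary of the displacement above. So $t_{z'}(\xi_z)=\pm\delta_{zz'}$. Thus the $t_z$ are independent on $T$, and the classifying map $R\to\Lambda$ is onto.

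*Step 4: conclusion.* By Step 2, the tangent cone of $R$ is supported in the $D$-dimensional space $\{t_z=0\text{ for all }z\}$. So $\dim R\le D$, and $\overline{\mathcal H_\tau}$ is a component.

Choose $x_1,\dots,x_D\in\ker(R\to\Lambda)$ whose linear terms, together with the $t_z$, form a basis of $T^*$. Then $R/(x)$ has length at most $2^\gamma$ by Step 2, and it surjects onto $\Lambda$. So $R/(x)\cong\Lambda$.

At a general point of the component, $R$ is Cohen–Macaulay and $R_{\rm red}$ is regular. The tangent space of $R_{\rm red}$ is then $\{t_z=0\}$, so the $x_i$ are regular parameters on it. The multiplicity is therefore $\operatorname{length}R/(x)=2^\gamma$. ∎

## 6. Two vanishing results

**Proposition 6.1.** *Let $\tau$ be admissible and satisfy (C1). Suppose that for each pair $i<j$ there are decompositions into $m=m_{ij}$ nonnegative integers*
$$\ell_i=\sum_{q=1}^{m}\ell^{(q)},\qquad b_{ij}=\sum_{q=1}^{m}b^{(q)},\qquad\text{with }\ r_j\ell^{(q)}+r_ib^{(q)}\le w_{ij}\ \text{ for all }q.$$
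*(For $m=0$ this means $\ell_i=b_{ij}=0$.) Then $H^1(\mathfrak n'\otimes K_X)=0$ for general $E$.*

*Proof.* By Lemma 5.1 it suffices to show that each $H^1(N_{ij}\otimes K_X)$ vanishes. Write
$$N_{ij}\otimes K_X=A\otimes B\otimes K_C(m-1),\qquad A=F_i(-\alpha_i),\quad B=F_j^\vee(\alpha_j)\otimes I_{Z_{ij}\setminus Z_i}.$$
For general $E\in\mathcal S_\tau$, the pair $(A,B)$ is general in $\mathcal T(r_i,d_i,\ell_i)\times\mathcal T(r_j,-d_j,b_{ij})$. The tensor product is flat over the open set where $A$ and $B$ have disjoint singular sets. So it suffices to find one pair in that open set with the required vanishing.

If $m=0$, take bundles from $C$. All cohomology then vanishes.

If $m\ge1$, take general bundles $V,W$ on $C$, of ranks $r_i,r_j$ and degrees $d_i,-d_j$, and distinct points $t_1,\dots,t_m\in\mathbb P^1$. Let $A$ be the kernel of a general surjection from $V$ onto the structure sheaf of a set consisting of $\ell^{(q)}$ general points on each $C_{t_q}$. Define $B\subset W$ in the same way, using $b^{(q)}$ points. Then
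$$0\to A\otimes B\to V\otimes W\to\bigoplus_qQ_q\to0,$$
where $Q_q$ is a sheaf of finite length on $C_{t_q}$.

On the curve $C_{t_q}$, the kernel of $V\otimes W\to Q_q$ is $V_q\otimes W_q$, where $V_q,W_q$ are general elementary transforms of $V,W$. They are again a general pair of bundles, and
$$\chi(V_q\otimes W_q\otimes K_C)=w_{ij}-r_j\ell^{(q)}-r_ib^{(q)}\ge0.$$
By Hirschowitz's theorem, $H^1(V_q\otimes W_q\otimes K_C)=0$. Hence $H^1(C,V\otimes W\otimes K_C)=0$, and $H^0(C,V\otimes W\otimes K_C)$ surjects onto each $H^0(Q_q\otimes K_C)$.

Evaluation at $t_1,\dots,t_m$ identifies $H^0(\mathcal O(m-1))$ with $\mathbb C^m$. So the sections of $V\otimes W\otimes K_C(m-1)$ on $X$ surject onto $\bigoplus H^0(Q_q\otimes K_C)$. This bundle has no $H^1$, by the Künneth formula. The vanishing follows. ∎

In rank three, the sheaf $N_{13}\otimes K_X$ can have nonzero $H^1$ even on a component. We show that the extension classes cancel it.

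**Proposition 6.2.** *Let $r=n=3$, and let $\tau$ be admissible and satisfy (C2) and (C3). Then $H^1(\mathfrak n'\otimes K_X)=0$ for general $E$.*

*Proof.* It suffices to find one standard $E\in\mathcal S_\tau$ with this property. Take $Z$ general, and $\bar F_i=L_i(\alpha_i)$ with $L_i$ general line bundles on $C$. Put $P_{ij}=L_i\otimes L_j^{-1}\otimes K_C$, so that $\chi(P_{ij})=w_{ij}$. Put $S_q=H^0(\mathcal O_{\mathbb P^1}(q))$.

We have $Z_{13}=\emptyset$, $Z_{12}=Z_{23}=Z$, and
$$0\to N_{13}\to\mathfrak n'\to N_{12}\oplus N_{23}\to0.$$
Condition (C2) says that $|Z|\le(a_i-1)w_{i,i+1}$ for $i=1,2$. General points impose independent conditions on a linear system until it becomes empty. So $N_{i,i+1}\otimes K_X$ has no higher cohomology. Its space of sections
$$U_i\subset H^0(P_{i,i+1})\otimes S_{a_i-2}$$
consists of the elements vanishing on $Z$. We must make the connecting map
$$\partial:U_1\oplus U_2\to H^1(P_{13})\otimes S_{a_1+a_2-2}$$
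surjective. We may assume that $\kappa=\dim H^1(P_{13})$ is positive. Then $\kappa=-w_{13}$, and (C3) reads
$$\dim U_1+\dim U_2\ge\kappa(a_1+a_2-1).\tag{11}$$

*Step 1: regluing.* Let
$$\beta=(\beta_{12},\beta_{23})\in H^1(F_1\otimes F_2^\vee)\oplus H^1(\bar F_2\otimes F_3^\vee).$$
The sheaf $\mathfrak n/N_{13}$ has finite colength in the sum of these two line bundles, so $\beta$ lifts to $H^1(\mathfrak n/N_{13})$. Since $H^2(N_{13})=0$, it lifts further to a cocycle in the sheaf of groups $1+\mathfrak n$.

Regluing $E$ by this cocycle gives a standard sheaf with the same $F_i$. Conjugation by $1+y$ acts on $\mathfrak n$ by $\theta\mapsto\theta+[y,\theta]$. So, up to sign, $\partial$ changes by
$$\partial_\beta(\theta_{12},\theta_{23})=\beta_{12}\theta_{23}-\theta_{12}\beta_{23}.$$
If $\partial_\beta$ is onto, then so is $\partial+c\,\partial_\beta$ for large $c$. It therefore suffices to find $\beta$ with $\partial_\beta$ onto.

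*Step 2: degeneration.* For $y\in C$, write $\omega_y$ for the class of a simple pole at $y$ in the $H^1$ of a line bundle, using fixed local trivializations. Multiplication by a section $\theta$ sends $\omega_y$ to $\theta(y)\omega_y$.

Choose sufficiently long finite sequences of general points $y_1,y_2,\dots$ and $y'_1,y'_2,\dots$ of $C$. Their classes in $H^1(P_{13})$ are evaluation functionals on the Serre dual space. So any $\kappa$ of them form a basis.

Let $Y_q\subset S_{a_1-2}$ be the space of values at $y_q$ of those elements of $U_1$ that vanish over $y_1,\dots,y_{q-1}$. As $Z$ is general, the elements vanishing over the first $q$ points form a space of dimension $\max(0,\dim U_1-q(a_1-1))$. Thus $\sum\dim Y_q=\dim U_1$, and each $Y_q$ is either zero or all of $S_{a_1-2}$, with at most one exception. Define $Y'_q\subset S_{a_2-2}$ from $U_2$ and the $y'_q$ in the same way.

For $f_q\in S_{a_2}$, $f'_q\in S_{a_1}$ and $\epsilon\in\mathbb C^*$, take
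$$\beta_{23}=\sum_q\epsilon^q\,\omega_{y_q}\otimes f_q,\qquad\beta_{12}=\sum_q\epsilon^q\,\omega_{y'_q}\otimes f'_q.$$
If $\theta\in U_1$ vanishes over $y_1,\dots,y_{q-1}$, then $\epsilon^{-q}\theta\beta_{23}$ tends to $\omega_{y_q}\otimes f_q\theta(y_q)$ as $\epsilon\to0$. The same holds for $U_2$. So $\partial_\beta$ is onto for small $\epsilon$, provided that the subspaces
$$\omega_{y_q}\otimes f_qY_q,\qquad\omega_{y'_q}\otimes f'_qY'_q\tag{12}$$
span $H^1(P_{13})\otimes S_{a_1+a_2-2}$.

*Step 3: choosing the forms.* Choose a general set $\Sigma\subset\mathbb P^1$ of $a_1+a_2-1$ points. Evaluation identifies $S_{a_1+a_2-2}$ with $\mathbb C^\Sigma$. If $J\subset\Sigma$ has $a_1-1$ elements and $f\in S_{a_2}$ vanishes exactly on $\Sigma\setminus J$, then $fS_{a_1-2}=\mathbb C^J$. The same holds with $a_1$ and $a_2$ exchanged.

Order $\Sigma$ cyclically. Assign consecutive arcs to the nonzero spaces $Y_q,Y'_q$, each arc having length equal to the dimension of its space. Put the two exceptional spaces last, with arcs $J_0,J'_0$ (empty if the space is absent). These two arcs are disjoint, since their total length is less than $|\Sigma|$. By (11), every point of $\Sigma$ lies in at least $\kappa$ arcs.

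For each nonexceptional space, choose the form that vanishes exactly off its arc. The quotient of the target by the resulting subspaces (12) is a direct sum $\bigoplus_{t\in\Sigma}Q_t$. Here $Q_t=0$ for $t\notin J_0\cup J'_0$. For $t\in J_0$, the space $Q_t$ is spanned by the class $\omega_y$ belonging to the exceptional space $Y\subset S_{a_1-2}$, and similarly for $t\in J'_0$.

Enlarge $J_0$ to a set of $a_1-1$ points of $\Sigma$ disjoint from $J'_0$, and let $f\in S_{a_2}$ vanish exactly on its complement. Since $\Sigma$ is general, $Y\to\mathbb C^{J_0}$ is an isomorphism. So the image of $\omega_y\otimes fY$ in the quotient is $\bigoplus_{t\in J_0}Q_t$. Treat the other exceptional space symmetrically. The subspaces (12) then span. ∎

## 7. Proof of Theorem B

**The range $hk\le r(g-1)$.** A component satisfies (C1) and (C2′) by Proposition 4.1. Conversely, let $\tau$ be admissible and satisfy (C1) and (C2′). We check the hypothesis of Proposition 6.1.

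For $m_{ij}=0$ the hypothesis is (C2′). Suppose $m_{ij}\ge1$, so that either $j>i+1$ or $a_i\ge2$. Since $d_q/r_q-d/r=(s_{q-1}-s_q)/(rr_q)$, we have
$$\frac{d_j}{r_j}-\frac{d_i}{r_i}\le\frac{s_i+s_{j-1}}r\le\frac1r\sum_qa_qs_q.$$
Also $\ell_i+b_{ij}\le\sum_q\ell_q$. By (1),
$$\frac{\ell_i}{r_i}+\frac{b_{ij}}{r_j}+\frac{d_j}{r_j}-\frac{d_i}{r_i}\le\frac{hk}r\le g-1.$$
This says $r_j\ell_i+r_ib_{ij}\le w_{ij}$. So we may take $\ell^{(1)}=\ell_i$, $b^{(1)}=b_{ij}$, and all other summands zero.

By Propositions 6.1 and 5.2, $\overline{\mathcal H_\tau}$ is a component of multiplicity $2^\gamma$. The same inequalities give (C2), and Proposition 4.1 gives (C3). Since (C2) implies (C2′), both forms of the statement follow.

**Rank at most three.** The conditions are necessary by Proposition 4.1. For sufficiency and the multiplicity, we check the hypothesis of Proposition 5.2.

If $n=1$, then $\mathfrak n=0$. If $n=3$, apply Proposition 6.2.

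If $n=2$, then $(r_1,r_2)$ is $(1,1)$, $(1,2)$ or $(2,1)$. In the first two cases $\ell_1=0$ by admissibility, and (C2) says $\ell_2\le m_{12}w_{12}$. In the third case $\ell_2=0$ by (C1), and (C2) says $\ell_1\le m_{12}w_{12}$. In each case the remaining $\ell_i$ is a sum of $m_{12}$ integers in $[0,w_{12}]$, so Proposition 6.1 applies. ∎

## 8. Proof of Theorem C

**Upper bounds.** First consider components with $n=r$ and all $a_i\ge2$. By (5), $w_{i,i+1}\ge0$, that is, $d_{i+1}-d_i\le g-1$. Admissibility gives $d_1<d/r<d_r$. So the $d_i$ lie in a finite set independent of $k$.

The remaining $2r-2$ integers $a_1,\dots,a_{r-1},\ell_2,\dots,\ell_r$ are $O(k)$ and satisfy the linear equation (1). This leaves $O(k^{2r-3})$ types. By (8), a generically reduced component among them has all $\ell_i=0$. This leaves $O(k^{r-2})$ types, and $r-2\le2r-4$.

For every other component, at most $2r-3$ terms on the right of (1) are nonzero. If $n<r$, this holds because there are only $2n-1$ terms. If $n=r$ and some $a_i=1$, it holds because $\ell_1=\ell_{i+1}=0$, by admissibility and (C2′). There are $O(k^{2r-4})$ choices for the values of these terms. Each product $a_is_i$ has $O(k^{\varepsilon/r})$ factorizations, and the $r_i$ and $s_i$ determine the $d_i$. So there are $O(k^{2r-4+\varepsilon})$ such components. Both upper bounds follow.

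**Lower bound.** Let $g\ge6$. Take $n=r$, and define the $d_i$ by
$$d_1+\dots+d_i=\lceil id/r\rceil-2\quad(0<i<r),\qquad\sum d_i=d.$$
Then $s_i>r$ for $0<i<r$. Also $|d_i-d/r|\le2$, so $w_{ij}\ge g-5\ge1$.

Choose any integers with
$$\ell_1=0,\qquad\ell_2,\dots,\ell_r\ge0,\qquad a_i>\sum_q\ell_q\ \text{ for all }i.\tag{13}$$
The resulting type is admissible and satisfies (C1), and $\ell_i+b_{ij}\le m_{ij}$ for all $i<j$. So Proposition 6.1 applies, with $\ell^{(q)}+b^{(q)}\le1$. By Proposition 5.2, each such choice gives a component.

All the $s_i$ are divisible by $h$, and $\gcd(r,s_1)=h$. So for every $k$, the integer solutions $(a_1,\dots,a_{r-1},\ell_2,\dots,\ell_r)$ of (1) form a coset of a fixed lattice of rank $2r-3$. Inside the real hyperplane (1), the region (13) contains a ball of radius proportional to $k$. For large $k$ it therefore contains at least $ck^{2r-3}$ integer solutions, with $c>0$ independent of $k$. ∎
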